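# Proof of Burst Regularization in Weakly Coupled Chaotic Maps with Small Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic neurons that burst irregularly in isolation can burst almost periodically once they are coupled. We prove this effect for slightly nonidentical Rulkov maps with mean-field coupling and small bounded noise, near the parameters at which a single cell loses its hysteresis. Without coupling, the limiting law of the interburst interval has coefficient of variation at least $1/\sqrt2$. With weak coupling all cells burst together, and the rescaled interval converges to a constant given by a quadrature. When the bursts are short compared with the pauses, the rhythm is attracting and survives for exponentially many cycles. The number of cells this rhythm requires is of order $\log(1/\sigma)$, where $\sigma$ is the slow rate, and this order is sharp.

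---

Rulkov [1] found in simulations that mean-field coupling makes the bursts of chaotic map neurons nearly periodic. He argued that the jumps of the mean field open a gap between the values of the slow variable at which bursts begin and end, and that avalanches switch the cells together. The effect was studied further, numerically and geometrically, in [2,3]. The distinction between regular and irregular bursting of a single such map was examined in [4].

The rigorous results known to us concern other situations. Medvedev and Zhuravytska [5], following [6], showed how strong electrical coupling suppresses noise in nonchaotic bursters, using exit-time estimates with the slow variables frozen. Luçon and Poquet [7] constructed collective cycles of excitable units when coupling and noise dominate the intrinsic dynamics; see also [8]. For coupled maps there are results on propagation of chaos [9] and on the persistence of chaos in a pair of Rulkov neurons [10]. We know of no proof that weak coupling regularizes chaotic bursts. Does the gap mechanism work through the whole cycle, and cycle after cycle? What period does it produce, and how many cells does it need?

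We answer these questions for the system

$$
\begin{aligned}
x_i(n+1)&=\frac{\alpha_i}{1+x_i(n)^2}+y_i(n)+\epsilon X(n)+\eta\,\xi_i(n),\\
y_i(n+1)&=y_i(n)-\sigma_i\,\big(x_i(n)-\rho_i\big),
\end{aligned}\tag{1}
$$

where $X=N^{-1}\sum_{j=1}^Nx_j$ and the $\xi_i(n)$ are independent and uniform on $[-1,1]$. For $\eta=0$ this is the model of [1], with $\beta_i=-\sigma_i\rho_i$.

Fix $\alpha\in(4,8/\sqrt3)$. The upper limit is the point $A12$ of [1], where the fold and crisis curves meet. Put $f(x)=\alpha/(1+x^2)$ and $h(x)=x-f(x)$. Define $p\in(1.6,\sqrt3)$ by $\alpha=(1+p^2)^2/(2p)$, and let

$$
s=\frac{p(p^2-1)}2,\qquad \eta=\frac{h(-p)-h(-s)}2,\qquad \gamma_*=\frac{h(-p)+h(-s)}2. \tag{2}
$$

This $\eta$ is the noise level that just closes the gap of an isolated cell. It is about $0.026$ at $\alpha=4.1$ and tends to zero as $\alpha\to8/\sqrt3$.

A silent cell lives in $Q=[-4,-p]$ and a firing cell in, or very near, $B=[-s,s]$. The point $x_c=-(p+s)/2$ separates them. Let $m_-(\gamma)$ and $m_+(\gamma)$ be the means of $x$ in these two states under a constant input $\gamma$, as defined in Lemma 1. Write $m_\pm=m_\pm(\gamma_*)$ and $\Delta=m_+-m_->0$. For small $\epsilon$ let $X_\pm(y)$ be the solution of $X=m_\pm(y+\epsilon X)$, and set

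$$
y_{\rm on}=\gamma_*-\epsilon m_-,\qquad y_{\rm off}=\gamma_*-\epsilon m_+,\qquad
T_\pm=\int_{y_{\rm off}}^{y_{\rm on}}\frac{dy}{|X_\pm(y)-\rho|}. \tag{3}
$$

Measure time by $t=\sigma n$. A *$\delta$-regular cycle* consists of a silent phase, a transition, a burst and a second transition, with these properties:

- The silent phase has length within $\delta$ of $T_-$. All $x_i$ lie in $Q$, and all $y_i$ stay within $\delta$ of the solution of $\dot y=\rho-X_-(y)$ started at $y_{\rm off}$.
- The burst has length within $\delta$ of $T_+$. All $x_i$ exceed $x_c$, and all $y_i$ stay within $\delta$ of the solution of $\dot y=\rho-X_+(y)$ started at $y_{\rm on}$.
- Each transition has length at most $\delta$.

**Theorem 1 (coupled cells).** *Fix $\bar\rho\in(m_-,m_+)$. There are $\epsilon_0,c_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and $m_-<\rho\le\bar\rho$. For every $\delta>0$ and $M\ge1$ there are $\nu,\sigma_0,c>0$ such that, if $0<\sigma\le\sigma_0$ and*

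$$
|\alpha_i-\alpha|,\ |\rho_i-\rho|,\ |\sigma_i/\sigma-1|,\ |y_i(0)-y_{\rm off}|\le\nu,\qquad x_i(0)\in Q,
$$

*then the group performs $M$ consecutive $\delta$-regular cycles with probability at least*

$$
1-\frac{M}{c\,\sigma}\left(e^{-cN}+Ne^{-c/\sigma}\right). \tag{4}
$$

*If $\rho-m_-\le c_0\epsilon$, then $\nu,\sigma_0,c$ do not depend on $M$. In this case there is also $\theta_*>0$, independent of $\delta,M,N,\sigma$, such that the conclusion holds for $|y_i(0)-y_{\rm off}|\le\theta_*$ after a transient of $O(\log(1/\delta))$ cycles.*

For an isolated cell, say that a burst begins when $x$ reaches $[0,\infty)$ and ends when it next reaches $(-\infty,m_-]$.

**Theorem 2 (isolated cell).** *Let $\epsilon=0$ and $m_-<\rho<m_+$. Give the cell a parameter $\alpha'$ slightly larger than $\alpha$, keeping $\eta$. There is an open interval $J$ near $\gamma_*$ with the following property. Start with $y\in J$ and take the first burst after any prescribed time $n\le\sigma^{-2}$. Let $\sigma\to0$ and then $\alpha'\downarrow\alpha$. Conditioned on the state at its onset and suitably rescaled, the durations of this burst and of the next silent phase converge to independent exponential variables.*

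**Theorem 3 (small groups).** *In the setting of Theorem 1, let $\delta$ and $\nu$ be small. There is $c_1>0$ such that for $N\le c_1\log(1/\sigma)$ the probability that the first cycle is $\delta$-regular tends to zero as $\sigma\to0$.*

A sum of two independent exponential variables has coefficient of variation at least $1/\sqrt2$. The cells of Theorem 2 are admitted in Theorem 1, so the same cells are irregular alone and regular together. The bound (4) tends to one when $(2/c)\log(1/\sigma)\le N\le e^{c/(2\sigma)}$. Theorem 3 shows that the logarithm cannot be improved.

***Chaotic bursting.*** We begin with one cell. The definitions give $1.248<s<p$, $f'(-p)=1$, and $1<\lambda<1.77$ for $\lambda=f'(-s)$. Hence $h$ decreases on $[-p,-s]$ and $0<\eta<0.15$. They also give

$$
f(-p)+\gamma_*+\eta=-p,\qquad f(0)+\gamma_*+\eta=s,\qquad f(\pm s)+\gamma_*-\eta=-s, \tag{5}
$$

and $h(x)\le h(-p)$ for $x\le0$.

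For $\gamma$ near $\gamma_*$, let $P_\gamma$ be the Markov operator of $x\mapsto f(x)+\gamma+\eta\xi$ on $[-4,2]$, and put $P=P_{\gamma_*}$. By (5), $Q$ and $B$ are invariant under $P$. In the supremum norm,

$$
\|(P_\gamma-P_{\gamma'})g\|\le|\gamma-\gamma'|\,\|g\|/\eta. \tag{6}
$$

The clamped chains $P_\gamma^-$ on $[-4,x_c]$ and $P^+_\gamma$ on $[x_c,2]$ replace any value beyond $x_c$ by $x_c$. They also obey (6).

**Lemma 1.** *For $\gamma$ near $\gamma_*$, each $P^\pm_\gamma$ converges in total variation, at a uniform exponential rate, to a unique invariant law. Its mean $m_\pm(\gamma)$ is Lipschitz, and*

$$
m_-(\gamma)-m_-(\gamma')\ge\gamma-\gamma'\qquad(\gamma'\le\gamma\le\gamma_*). \tag{7}
$$

*The laws $\pi^-$ and $\pi^+$ at $\gamma_*$ are carried by $Q$ and $B$. There is $r<1$ such that $\|P^kg\|\le Cr^k\|g\|$ whenever $\pi^-g=\pi^+g=0$.*

*Proof.* Consider the map

$$
G(x)=s-\frac{2(1+s^2)}{s}\,\frac{x^2}{1+x^2}.
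$$

The difference $G-f-\gamma_*$ is affine in $x^2/(1+x^2)$. It equals $\eta$ at $0$ and $-\eta$ at $\pm s$. So for $x\in B$ the point $G(x)$ lies in the support of $P(x,\cdot)$.

Both halves of $B$ are mapped by $G$ onto $B$. In the coordinate $\arcsin(x/s)$, the slope of $G$ has modulus $2\sqrt{1+s^2}/(1+x^2)>1$. Thus $G$ is uniformly expanding, and a fixed iterate maps every subinterval of length $2\eta$ onto $B$. For some $k$, therefore, $P^k(x,\cdot)$ has full support in $B$ for all $x\in B$. By compactness it gives uniformly positive mass to any fixed short interval. The one-step laws from such an interval share a common component. This is Doeblin's condition on $B$, and it implies uniform exponential convergence [11].

On $Q$ the map $f+\gamma_*$ has a globally attracting fixed point, which gives Doeblin's condition in the same way.

On $[-p,x_c]$, noise near $-1$ lowers $x$ by a fixed amount per step. On $[x_c,-s]$, noise near $+1$ raises it by a fixed amount. Every point with $|x|\ge s$ is mapped to at most $-s+2\eta$, so $B$ cannot be jumped over. Hence $Q\cup B$ is reached in a time with uniform exponential tails, with or without clamping. This proves the claims at $\gamma_*$. Inequality (6) extends the mixing to nearby $\gamma$ and gives the Lipschitz bound.

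Finally, $f$ increases on $Q$. Driving two cells with the same noise gives (7). ∎

In particular $m_-<-p<-s<m_+$.

Mixing also controls time averages. For an exponentially mixing chain $P_\gamma$ with mean $m(\gamma)$, the function $\psi=\sum_kP_\gamma^k(x-m(\gamma))$ is bounded and solves $x-m(\gamma)=\psi-P_\gamma\psi$. Suppose the actual input of a cell stays within $e$ of $\gamma$ for $K$ steps. By (6), $\sum(x-m(\gamma))$ is then a martingale with bounded increments plus $O(1+Ke)$. For fixed $\tau>0$ and large $K$, Azuma's inequality [12] gives

$$
\Big|\frac1K\sum x(n)-m(\gamma)\Big|\le Ce+\tau \tag{8}
$$

outside an event of probability $e^{-cK}$. We apply this to the clamped chains when a cell stays on one side of $x_c$.

The values $\alpha=4.1$ and $\rho=-1$ used in [1] are admissible, because then $m_+>-1$. To see this, note that $s<1.349$, $\lambda>1.39$ and $0.0259<\eta<0.026$. In $B$, a run of values below $-1$ can begin only after a value above $1$, which adds more than $2$ to $\sum(x+1)$. It suffices to show that the largest expected deficit $E$ of such a run is less than $2$.

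By convexity of $f$, during the run $x+s$ dominates the sequence $o_{k+1}=1.39\,o_k+\eta(1+\xi)$, $o_0=0$. This sequence has mean $\eta(1.39^k-1)/0.39$ and standard deviation at most $0.0156\cdot1.39^k$. Since $\mathbb E(a-o)_+\le(a-\mathbb Eo)_++\tfrac12\,{\rm sd}(o)$, the first seven steps contribute at most $1.09+0.26$ to $E$. Cantelli's inequality gives $\mathbb P(o_7<0.349)\le0.29$. Thus $E\le1.35+0.29E$, and $E<2$.

Next let the input vary:

$$
x(n+1)=f(x(n))+\gamma_*+d(n)+\eta\xi(n).
$$

The *drive* $d(n)$ may depend on the past, and $|d|\le d_0$ for a small constant $d_0$. Call it *slow* if $|d(n+1)-d(n)|\le|d(n)|/10$.

**Lemma 2.** *(a) A cell in $Q$ stays there while $d\le0$. A cell that is in $B$ stays above $x_c$ while $d$ remains positive and slow. We call such a cell locked.*

*(b) For every $d_1>0$ there are $L,q>0$ with the following property. Given any past, the probability that $d\ge d_1$ for the next $L$ steps and the cell avoids $B$ is at most $1-q$. The same bound holds for the probability that $d\le-d_1$ is slow for $L$ steps and the cell avoids $Q$.*

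*Proof.* (a) The first claim follows from (5). For the second, suppose $|x(n)|\le s+d(n-1)$. By (5) and convexity,

$$
-s-\lambda d(n-1)+d(n)\le x(n+1)\le s+d(n).
$$

Since $\lambda d(n-1)\le2d(n)$, we get $|x(n+1)|\le s+d(n)$. The bound holds one step after a visit to $B$, and so it persists.

(b) It is enough to steer the cell with noise values from windows of fixed width. For positive drive take $\xi\ge1-d_1/(2\eta)$. A cell at $x<-s$ then gains at least $d_1/2$ per step and cannot jump over $B$. A point $x>s$ is mapped into $B$ or to its left.

Now take negative drive. By Lemma 1 and (6), after a fixed number of steps the cell lies in $Q$ or in the set $|f+\gamma_*|\le\eta/2$, with probability bounded below. From this set the next step can bring it arbitrarily close to $0$. Choose then one noise value near $+1$ and all later ones near $-1$.

Put $e_k=-d(k)$ and $o_k=s-|x(k)|$. Up to errors that we can make arbitrarily small, the first value of $o_k$ is $e_{k-1}\le e_k/0.9$, and $o_{k+1}\le1.79\,o_k-e_k$ while $o_k\ge0$. So $\omega_k=o_k/e_k$ starts at or below $10/9$ and, while positive, satisfies

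$$
\omega_{k+1}\le(1.79\,\omega_k-1)/0.9 .
$$

The repelling fixed point of this recursion is $1/0.89>10/9$. Hence $x\le-s$ after a bounded number of steps. From then on $x$ falls by at least $d_1/2$ per step until it is in $Q$. ∎

*Proof of Theorem 2.* Freeze $y$ and repeat the proof of Lemma 2 for $\alpha'$. The silent state can be left exactly when $y>\gamma_{\rm on}$, where $\gamma_{\rm on}+\eta$ is the fold value. The firing state can be left exactly when $y<\gamma_{\rm off}=s'-\alpha'-\eta$, where $s'$ is the root near $s$ of $2s'-\alpha's'^2/(1+s'^2)=2\eta$. At $\alpha'=\alpha$ both thresholds equal $\gamma_*$, and

$$
\frac{d(\gamma_{\rm off}-\gamma_{\rm on})}{d\alpha'}=\frac{s^2}{(1+s^2)(2-\lambda)}-\frac{p^2}{1+p^2}.
$$

With $k=s/p$ and $A=(1+p^2)/(1+s^2)$ we have $\lambda=kA^2$, so the derivative is positive if $kA(k+A)>2$. This holds because $(p-s)(sp-1)>0$ gives $kA>1$. Thus $J=(\gamma_{\rm on},\gamma_{\rm off})$ is not empty.

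For every $y\in\bar J$, at least one of the two states can be reached from all points. The frozen chain is therefore uniformly mixing on $\bar J$, and its mean is continuous in $y$. At the two ends of $J$ the mean is close to $m_-<\rho$ and to $m_+>\rho$. By (8) the slow drift points inward near both ends. So $y$ stays in a compact part of $J$ for $2\sigma^{-2}$ steps with probability tending to one. On that compact set the switching times have uniform exponential tails, and by (6) we may freeze $y$ during one burst and one silent phase as $\sigma\to0$.

We now use the loss-of-memory argument of [13]. Let $S_x(n)$ be the probability that the frozen chain started at $x$ avoids $(-\infty,m_-]$ for $n$ steps, and put $S=S_0$. As $\alpha'\downarrow\alpha$ its kernel tends to $P$ in total variation, uniformly in $y\in J$. Under $P$ a cell in $B$ stays there and forgets its starting point. From any point, after many steps it is with high probability in $B$ or has visited $(-\infty,m_-]$. Consequently, uniformly in $n$, $n'$ and $x\in B$,

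$$
S(1)\to1,\qquad S_x(n)-S(n)\to0,\qquad S(n+n')-S(n)S(n')\to0 .
$$

Rescale time by the first $n$ with $S(n)\le1/e$. Every limit of $S$ is monotone and multiplicative, so it equals $e^{-t}$. Bursts begin within $o(1)$ of $B$, so this is the limiting law of their duration. The same argument with $Q$ and $[0,\infty)$ treats the silent phase. Uniformity in the starting point gives independence. ∎

***Mean field.*** From now on, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $\bar\rho$. We choose $\epsilon$ small, then an accuracy $\tau$, then $\nu=\epsilon\tau$, and finally $\sigma$ small. A *block* is a run of $K=\lfloor\tau/(10\sigma)\rfloor$ steps. No $y_i$ moves by more than $\tau$ in a block.

An event is *rare* if its probability is at most $(e^{-cN}+Ne^{-c/\sigma})/c$, with $c$ independent of $N$ and $\sigma$. For each time $n$ we discard a bounded number of rare events, including the failures of (8). Summing over $n$ will give (4). We work while all $|y_i-\gamma_*|\le5\epsilon$, and the estimates below show that this never fails.

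Let $Y$ be the mean of the $y_i$ and $D=\max y_i-\min y_i$. Let $u$ and $v$ be the fractions of cells in $B$ and in $Q$. The drive of cell $i$ is

$$
d_i=y_i+\epsilon X-\gamma_*+\frac{\alpha_i-\alpha}{1+x_i^2},
$$

and it satisfies $|d_i|\le w$, where

$$
w=|Y+\epsilon X-\gamma_*|+D+\tau .
$$

**Lemma 3.** *There are $n_0$ and $L$, depending on $\tau$, such that the following holds for $n\ge n_0$ outside rare events.*

*(a) $X=m_-+\Delta u+O(w)=m_+-\Delta v+O(w)$, and $|X(n+1)-X(n)|\le Cw(n)$.*

*(b) If all cells have stayed on the same side of $x_c$ for $n_0$ steps, then $X=X_\pm(Y)+O(D+\tau)$, with the sign of that side.*

*(c) Let $\ell\in y_{\rm on}+\tau\mathbb Z$. Call a cell high if $y_i(n-n_0)\ge\ell$ and low if $y_i(n-n_0)\le\ell-\tau$. Suppose at least half the cells are high, and let $n\le n'\le n+L$. Let $Na_H$ count the high cells that visit $B$ in $[n,n']$. Let $Na_L$ count the low cells that do so and are outside $B$ at time $n$. Then*

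$$
a_L\le a_H+Cw(n).
$$

*If $n'=n+L$ and all high cells have $d_i\ge\tau/2$ throughout, then $a_H\ge1/6$.*

*Proof.* We first decouple the cells over any fixed number $k$ of steps. Condition on the initial state. Changing the noise of one cell changes $X$ by at most $C^k/N$. By McDiarmid's inequality [12], outside a rare event $X$ is as close as we wish to its conditional mean $\hat X$.

Let $\hat x_i$ be the copy of cell $i$ that has the same noise, a frozen $y_i$, and $\hat X$ in place of $X$. The map is Lipschitz, so $\hat x_i$ is as close as we wish to $x_i$. The copies are independent and have densities at most $1/(2\eta)$. By Hoeffding's inequality, population averages of Lipschitz functions are within $\tau$ of their expectations for the copies. So are the fractions of cells that visit a given interval. For Lipschitz functions the same argument works with clamped copies.

(a) Suppose $\pi^\pm g=0$. Start the copies $k$ steps before $n$, where $r^k\le\tau$, or at time $0$ if $n<k$. Replace their kernels by $P$ one step at a time. Lemma 1 and (6) give

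$$
|\mathbb E\,g(\hat x_i(n))|\le C\|g\|H(n),\qquad H(n)=r^n+\sum_{j=0}^nr^jw(n-j). \tag{9}
$$

Apply this to the three functions

$$
x-m_--\Delta1_B,\qquad 1-1_B-1_Q,\qquad f(x)+\gamma_*-x .
$$

This proves (a) with $H$ in place of $w$. It follows that $|w(n+1)-w(n)|\le C\epsilon H(n)$.

Choose $r<r_2<r_1<1$, and put $W=w+r_1^n$ and $C_1=(1-r/r_2)^{-1}$. We have $H(0)=W(0)$. If $H(n)\le C_1W(n)$, then $W(n+1)\ge r_2W(n)$ for small $\epsilon$, and so

$$
H(n+1)=rH(n)+w(n+1)\le C_1W(n+1).
$$

Thus $H\le2C_1w$ as soon as $r_1^n\le\tau$.

(b) Put $E(n)=|X(n)-X_\pm(Y(n))|$. Make the same comparison with $P^\pm_\gamma$, taking $\gamma=Y+\epsilon X_\pm(Y)$ at time $n-k$. It gives

$$
E(n)\le C(D+\tau)+C\epsilon\max_{1\le j\le k}E(n-j).
$$

Iterating this $\lceil\log_2(1/\tau)\rceil$ times proves (b).

(c) Start the copies at time $n-n_0$. Apply (9) to $g-(\pi^-g)1_Q-(\pi^+g)1_B$ for all $|g|\le1$. The law of each copy at time $n$ is then within $Cw(n)$, in total variation, of a mixture of $\pi^-$ and $\pi^+$.

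Let $q_i$ be the probability that copy $i$, restarted from $\pi^-$ at time $n$, visits $B$ by time $n'$. A high copy always has a larger drive than a low one. Also, $f$ increases on $x<0$, and $B$ cannot be jumped over. Giving the two copies the same starting point and noise shows that $q_j\le q_i$ for $j$ low and $i$ high.

A low copy is counted in $a_L$ with probability at most $q_j+Cw$. A high copy is counted in $a_H$ with probability at least $q_i-Cw$. The high cells are at least as numerous, which proves the inequality. For the last claim, Lemma 2(b) lets us choose $L$ so that each high copy visits $B$ with probability at least $1/2$. ∎

Say that a cell is *pushed up* if $d_i\ge\sqrt\epsilon\,w$ and *pushed down* if $d_i\le-\sqrt\epsilon\,w$. By (a), each drive changes by at most $C\epsilon w$ per step. The drive of a pushed cell is therefore slow and at least $\sqrt\epsilon\,\tau$ in modulus. Iterating Lemma 2 gives the following rule, outside rare events:

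> A cell pushed up for a whole block visits $B$ in that block and stays locked while the push lasts. A cell pushed down for a whole block enters $Q$ and stays there while the push lasts.

***Synchronization.*** We now prove that both transitions are avalanches. Let $\theta$ be a positive multiple of $\tau$ that is small compared with $\epsilon(\rho-m_-)$. We use

$$
Y(n+1)-Y(n)=\sigma\big(\rho-X(n)+O(\nu)\big). \tag{10}
$$

The onset is the delicate transition. It may take a long time when $\rho-m_-$ is small, and cells that fire early drift away from the others. We need a bound on the resulting spread that does not depend on $\rho-m_-$.

**Lemma 4.** *Suppose all cells are in $Q$, $D+\tau\le\theta$, and $Y$ has just crossed $y_{\rm on}-2\theta$ upward. Then all cells are locked within a time $C\theta/(\rho-m_-)$, and until then $|y_i-y_{\rm on}|\le60\theta$.*

*Proof.* Put $z_i=y_i-y_{\rm on}$ and $V=\epsilon(X-m_-)$, so that $|d_i-z_i-V|\le\nu$. Let $n_2$ be the first time at which $V\ge50\theta$.

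We claim that $-54\theta\le z_i\le4\theta$ up to $n_2$. While this holds, Lemma 3(a) gives $w\le C\theta$ and $V\ge-\theta/10$.

A cell with $z_i\ge\theta$ is then pushed up, and it is locked after one block. By (8), its mean over each further block is $m_++O(\theta)>\rho_i$, so $z_i$ decreases over the block. Hence $z_i$ cannot reach $4\theta$.

A cell with $z_i\le-51\theta$ is pushed down, and it is in $Q$ after one block. Its later block means are $m_-+O(\theta)<\rho_i$. Hence $z_i$ cannot reach $-54\theta$. This proves the claim.

Before $n_2$ we have $X<m_-+50\theta/\epsilon$, so by (10) $Y$ rises at a rate of at least $(\rho-m_-)/2$. Since all $z_i\le4\theta$, the moment $n_2$ comes within a time $C\theta/(\rho-m_-)$. The mean of the $z_i$ stays at or above $-2\theta$. By Markov's inequality, at least half the cells have $z_i\ge-8\theta$ at each of these times.

Let $[n_1,n_2]$ be the longest interval ending at $n_2$ on which $V\ge13\theta$. Lemma 3(a) gives $V(n_1)\le14\theta$. Apply Lemma 3(c) with

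$$
n=n_1,\qquad n'=\min(n_2,n_1+L),\qquad \ell=y_{\rm on}-8\theta .
$$

Call the cells that are not low *safe*. They satisfy $z_i\ge-12\theta$ until two blocks after $n'$, so they are pushed up whenever $V\ge13\theta$. Let $S$ be the fraction of all cells that are safe and visit $B$ in $[n_1,n']$. These cells are locked at time $n'$.

If $n'=n_2$, Lemma 3(c) gives $u(n_2)\le u(n_1)+2S+C\theta$. Then Lemma 3(a) gives

$$
36\theta\le V(n_2)-V(n_1)\le2\epsilon\Delta S+C\epsilon\theta .
$$

If $n'=n_1+L$, then $S\ge1/6$. In both cases $\epsilon\Delta S\ge17\theta$.

While these cells stay locked we have $v\le1-S$. Lemma 3(a) then gives

$$
V\ge\epsilon\Delta S-C\epsilon(|V|+\theta),
$$

so $V\ge16\theta$. This keeps them locked for another step. By induction, all safe cells are pushed up for the next two blocks. After the first block they are all locked, and so $V\ge\epsilon\Delta/3$. Every cell is now pushed up, and all are locked after the second block. ∎

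**Lemma 5.** *Suppose all cells are locked, $D+\tau\le\theta$, and $Y$ has just crossed $y_{\rm off}+2\theta$ downward. Then all cells are in $Q$ within a time $C\theta$, and until then $|y_i-y_{\rm off}|\le C\theta$.*

*Proof.* Put $b=m_+-\bar\rho$, $z_i=y_i-y_{\rm off}$ and $V=\epsilon(X-m_+)$. Again $|d_i-z_i-V|\le\nu$, and Lemma 3(a) gives $V=-\epsilon\Delta v+O(\epsilon w)$. The speeds of the $y_i$ are bounded. Therefore $|z_i|\le C_2\theta$ during a time $20\theta/b$ and two more blocks.

Choose a constant $v_0\le\min\{4/C_2,\ b/(4\Delta)\}$. While $v<v_0$, equation (10) shows that $Y$ falls at a rate of at least $b/2$. If this lasts for a time $20\theta/b$, the mean of the $z_i$ is at most $-8\theta$. A fraction of at least $4/C_2$ of the cells then has $z_i\le-4\theta$. During the next block these cells have $d_i\le-2\theta+\min(V,0)$, while $w\le|V|+C\theta$. They are pushed down and enter $Q$. So $v$ reaches $v_0$ by the end of that block.

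Once $v\ge v_0$ we have $V\le-\epsilon\Delta v_0/2$, because $w=O(\epsilon)$. All cells are then pushed down, $v$ cannot decrease, and all cells are in $Q$ one block later. ∎

***Regularization.*** It remains to follow the two long phases. The silent phase compresses the differences between slow variables, much as in the synchronization of relaxation oscillators described by Somers and Kopell [14].

*Proof of Theorem 1.* Suppose a cycle starts with all cells in $Q$ and $|y_i-y_{\rm off}|\le\theta_0$. Here $\tau\le\theta_0\le\theta_*$, and $\theta_*$ is small, depending on $\epsilon$ and $\rho$. The first $n_0$ steps of each phase move the $y_i$ by amounts that vanish with $\sigma$. During the first $n_0$ steps of the silent phase,

$$
d_i\le y_i-y_{\rm off}-\epsilon(p+m_+)+\nu<0,
$$

so no cell leaves $Q$. Afterwards, Lemma 3(a) with $u=0$ gives $Y+\epsilon X-\gamma_*=Y-y_{\rm on}+O(\epsilon w)$. All drives therefore stay negative while $y_{\rm on}-Y\ge2(D+\tau)$.

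While all cells stay on one side of $x_c$, Lemma 3(b), (8) and (10) give

$$
Y(n+1)-Y(n)=\sigma\big[\rho-X_\pm(Y)+O(D+\tau)\big], \tag{11}
$$

$$
y_i(n+K)-y_i(n)=\sigma K\big[\rho-m_\pm\big(y_i+\epsilon X_\pm(Y)\big)+O(\epsilon D+\tau)\big]. \tag{12}
$$

In the silent phase $y_i\le y_{\rm on}$ and $X_-(Y)\le m_-$, so (7) applies to (12). For small $\epsilon$ it yields

$$
D(n+K)\le(1-\sigma K/2)\,D(n)+C\sigma K\tau .
$$

Hence $D+\tau\le2e^{-t/2}\theta_0+C\tau$, where $t$ is the time since the start of the cycle.

Let $\theta$ be $2e^{-T_-/4}\theta_0+C\tau$, rounded up to a multiple of $\tau$. Then $D+\tau\le\theta$ for $t\ge T_-/2$. By (11), $Y$ follows the limiting equation, whose speed is at least $\rho-m_-$. Since $\theta_*$ is small, $y_{\rm on}-Y$ is much larger than $D+\tau$ for $t\le T_-/2$. So all cells remain in $Q$ until $Y$ crosses $y_{\rm on}-2\theta$. This happens at time $T_-+O_{\epsilon,\rho}(\theta_0)$, where the subscripts show the additional dependence of the constant. Lemma 4 now locks all cells, with $|y_i-y_{\rm on}|\le60\theta$.

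In the burst, (12) and the Lipschitz bound on $m_+$ give $D+\tau\le Ce^{Ct}\theta$. Because $T_+=O(\epsilon)$, this is at most $\theta'=C\theta$, which we take to be a multiple of $\tau$. Lemma 3(a) with $v=0$ shows that

$$
d_i\ge(Y-y_{\rm off})/3\ge\sqrt\epsilon\,w
$$

while $Y-y_{\rm off}\ge2\theta'$. So all cells stay locked until $Y$ crosses $y_{\rm off}+2\theta'$. By (11) this takes a time $T_++O(\theta)$. Lemma 5 then returns all cells to $Q$.

The next cycle thus starts in the same kind of state, with $\theta_0$ replaced by

$$
\theta_0^{\rm next}=C_*\big(e^{-T_-/4}\theta_0+\tau\big), \tag{13}
$$

where $C_*\ge1$ depends only on $\alpha$ and $\bar\rho$. The cycle just completed is $O_{\epsilon,\rho}(\theta_0)$-regular.

Starting from $\theta_0=\tau$, the first $M$ values of $\theta_0$ are at most $(2C_*)^M\tau$. For small enough $\tau$, all $M$ cycles are therefore $\delta$-regular. They occupy at most $M(T_-+T_++1)/\sigma$ steps, and summing the probabilities of the rare events gives (4).

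Finally, $\rho-X_-(y)\le\rho-m_-+C(y_{\rm on}-y)$, so

$$
T_-\ge\frac1C\log\Big(1+\frac{C\epsilon\Delta}{\rho-m_-}\Big).
$$

Choose $c_0$ so that $\rho-m_-\le c_0\epsilon$ forces $C_*e^{-T_-/4}\le1/2$. Then (13) is a contraction, and after $k$ cycles $\theta_0\le2^{-k}\theta_*+2C_*\tau$. Now $\tau$ can be chosen independently of $M$, which proves the remaining statements. ∎

***Small groups.*** In a small group, fluctuations of the mean field start the burst before the gap has been crossed. A related logarithmic scale appears in [5], for the noise level that destroys bursting in one cell.

*Proof of Theorem 3.* Put $\kappa=-\epsilon(m_-+p)/2>0$, so that $y_{\rm on}=\gamma_*+\epsilon p+2\kappa$. If $\delta$ is small, a $\delta$-regular silent phase contains at least $c/\sigma$ consecutive steps with all cells in $Q$ and all $y_i\ge\gamma_*+\epsilon p+\kappa$.

Suppose that at such a step all $\xi_i\ge1-\kappa/(4\eta)$. Let $x=\min_ix_i$. Since $X\ge x$ and $f$ increases on $Q$, this minimum grows by at least

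$$
h(-p)-h(x)+\epsilon(x+p)+\tfrac34\kappa-\nu .
$$

On $Q$ we have $h(-p)-h(x)\ge(x+p)^2/C$. The gain is therefore at least $\tfrac34\kappa-\nu-C\epsilon^2\ge\kappa/4$. So $L=\lceil16/\kappa\rceil$ such steps in a row end the silent phase.

Such a run of noise values has probability $(\kappa/8\eta)^{NL}=e^{-C_3N}$, with $C_3$ depending on $\epsilon$. Disjoint runs are independent. The probability of a $\delta$-regular silent phase is thus at most $\exp(-c'e^{-C_3N}/\sigma)$ for some $c'>0$. This tends to zero for $N\le\log(1/\sigma)/(2C_3)$. ∎

These results confirm the gap mechanism proposed in [1] and make it quantitative. The gap opened by the coupling is exactly $\epsilon(m_+-m_-)$. It includes the mean field during the burst, which was neglected in [1]. For fixed $\rho$, formula (3) gives the period in iterations as

$$
\frac{T_-+T_+}{\sigma}=\frac{\epsilon}{\sigma}\,\frac{(m_+-m_-)^2}{(\rho-m_-)(m_+-\rho)}\,\big(1+O_\rho(\epsilon)\big).
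$$

At fixed $\epsilon$, $\rho$ and $M$, a mismatch $\nu$ changes this period by a relative amount $O(\nu)$ as $\sigma\to0$. In contrast, the time scales of the isolated cell in Theorem 2 diverge as $\alpha'\downarrow\alpha$. The spikes do not synchronize: by Lemma 3(b), the mean field follows a slowly varying curve while each cell ranges over $B$.

The proof has limits. It needs noise, although the level can be made arbitrarily small by taking $\alpha$ near $8/\sqrt3$. It covers weak coupling and small mismatch near the curve (2), and it establishes attraction only for $\rho-m_-\le c_0\epsilon$. The noise-free system, and the coupling $\epsilon=0.2$ with the wide range of $\alpha_i$ simulated in [1], remain open.

**References**

[1] N. F. Rulkov, Phys. Rev. Lett. **86**, 183 (2001).

[2] G. de Vries, Phys. Rev. E **64**, 051914 (2001).

[3] B. Cazelles, M. Courbage, and M. Rabinovich, Europhys. Lett. **56**, 504 (2001).

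[4] J. Jaquette, S. Kedia, E. Sander, and J. D. Touboul, arXiv:2209.05638.

[5] G. S. Medvedev and S. Zhuravytska, Biol. Cybern. **106**, 67 (2012); arXiv:1111.0642.

[6] A. Sherman, J. Rinzel, and J. Keizer, Biophys. J. **54**, 411 (1988).

[7] E. Luçon and C. Poquet, Commun. Math. Phys. **373**, 907 (2020); Ann. Appl. Probab. **31**, 561 (2021); see also arXiv:2107.02473.

[8] F. Collet, P. Dai Pra, and M. Formentin, arXiv:1502.01960.

[9] G. Tenaglia and M. Tanzi, arXiv:2609.05769.

[10] S. Disca, arXiv:2607.22318.

[11] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993), Ch. 16.

[12] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.

[13] M. Cassandro, A. Galves, E. Olivieri, and M. E. Vares, J. Stat. Phys. **35**, 603 (1984).

[14] D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993).
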